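\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{observation}{Observation}

\begin{document}

\title{A Dichotomy for Connected Odd Cycle Transversal via the Price of Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \textsc{Connected Odd Cycle Transversal} problem asks for a smallest vertex set that induces a connected graph and whose removal leaves a bipartite graph. We determine its complexity on $H$-free graphs for every graph $H$. It is polynomial-time solvable if $H$ is an induced subgraph of $P_5+sP_1$ or $sP_3$ for some $s$, and NP-complete otherwise. The tractable cases are exactly those in which the price of connectivity is known to be additive. Our algorithms allow vertex weights and also solve \textsc{Connected Feedback Vertex Set} and \textsc{Connected Vertex Cover} in these cases.
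\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ is a \emph{vertex cover}, a \emph{feedback vertex set} or an \emph{odd cycle transversal} if $G-S$ is edgeless, a forest or bipartite, respectively. Each notion has a \emph{connected} variant, in which $G[S]$ must be connected as well. One may ask how much larger the extra condition makes an optimal solution, and how much harder it makes such a solution to find. Both questions have been studied for \emph{$H$-free} graphs, which are the graphs without an induced copy of a fixed graph $H$. We write $P_r$ for the path on $r$ vertices, $H_1+H_2$ for a disjoint union, and $sH$ for the disjoint union of $s$ copies of $H$. A \emph{linear forest} is a disjoint union of paths.

The first question concerns the \emph{price of connectivity}, introduced by Cardinal and Levy~\cite{CL10}. The price is \emph{additive} on a class if the two optima differ by at most a constant on its connected members. Belmonte, van 't Hof, Kami\'nski and Paulusma~\cite{BHKP17} proved that, for feedback vertex set, it is additive on $H$-free graphs exactly when $H$ is an induced subgraph of $P_5+sP_1$ or $sP_3$ for some $s$. Hartinger et al.~\cite{HJMP16} obtained the same characterization for odd cycle transversal.

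Chiarelli et al.~\cite{CHJMP18} took up the second question. They showed that \textsc{Connected Feedback Vertex Set} and \textsc{Connected Odd Cycle Transversal} are NP-complete on $H$-free graphs whenever $H$ is not a linear forest. Using the price of connectivity, they solved all three connected problems in polynomial time on $sP_2$-free graphs. Dabrowski et al.~\cite{DFJPPR20} gave polynomial-time algorithms for the two cycle problems on $P_4$-free and on $(P_3+sP_1)$-free graphs. They also proved that \textsc{Connected Odd Cycle Transversal} is NP-complete on graphs that are both $P_6$-free and $(P_5+P_2)$-free. Johnson, Paesani and Paulusma~\cite{JPP20} solved \textsc{Connected Vertex Cover} on $(P_5+sP_1)$-free graphs. These results leave infinitely many linear forests open for each problem, and $P_2+P_3$ is open for all three.

More is known without the connectivity condition. Both \textsc{Feedback Vertex Set}~\cite{PPR22} and \textsc{Odd Cycle Transversal}~\cite{GLMN25,HSSW24} are polynomial-time solvable on $(P_5+sP_1)$-free and on $sP_3$-free graphs. Galby et al.~\cite{GLMN26} recently solved \textsc{Odd Cycle Transversal} in quasi-polynomial time on $sP_4$-free graphs.

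\subsection{Our Results}

In the \emph{weighted} version of each problem, the vertices have positive rational weights, and we must find a solution of minimum weight or report that there is none. We regard the empty set as connected. Our first theorem, proved in Section~\ref{s-alg}, covers every case in which the price of connectivity is additive.

\begin{theorem}\label{t-alg}
For every fixed $s\geq 1$, the weighted versions of \textsc{Connected Odd Cycle Transversal} and \textsc{Connected Feedback Vertex Set} can be solved in polynomial time on $(P_5+sP_1)$-free graphs and on $sP_3$-free graphs.
\end{theorem}

In Section~\ref{s-cvc} we deduce the following result for vertex covers.

\begin{corollary}\label{c-cvc}
For every fixed $s\geq 1$, the weighted version of \textsc{Connected Vertex Cover} can be solved in polynomial time on $sP_3$-free graphs.
\end{corollary}

In Section~\ref{s-dich} we show that \textsc{Connected Odd Cycle Transversal} is NP-complete on $(P_4+P_2)$-free graphs. This completes its classification.

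\begin{theorem}\label{t-dich}
Let $H$ be a graph. \textsc{Connected Odd Cycle Transversal} on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_5+sP_1$ or $sP_3$ for some $s\geq 1$, and NP-complete otherwise.
\end{theorem}

Thus, unless P${}={}$NP, the problem is tractable on $H$-free graphs if and only if its price of connectivity is additive there. By~\cite{GLMN26}, the hardness for $H=P_4+P_2$ is caused by the connectivity condition, unless every problem in NP can be solved in quasi-polynomial time.

The algorithms rest on the method of~\cite[Lemmas 7--9]{BHKP17}. For $sP_3$-free graphs, that method fixes a small connected set containing many copies of $P_3$, so that only cliques remain undominated. It then uses nested minimal dominating sets and their private neighbours to show that a few more vertices leave only a matching between cliques and their connectors. In~\cite{BHKP17} these vertices are added to a solution, at an additive cost. We run the argument \emph{inside an unknown optimal solution} and guess the vertices, which costs no weight. Connectivity then becomes a collection of local conditions, and we handle these by a matching algorithm.

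We borrow several other ideas. Covering independent sets by $P_3$-free sets is due to Lozin and Mosca~\cite{LM12,Lo17}. The auxiliary graph in Lemma~\ref{l-blob} is the blob graph of Gartland et al.~\cite{GLPPR21}. Our last step extends a reduction to bipartite matching from~\cite{CHS24,GLMN25}. Dominating cliques were used for \textsc{Connected Vertex Cover} in~\cite{JPP20}. Our hardness proof uses the familiar device, found for example in~\cite{CGKP15}, of destroying induced paths by adding complete bipartite graphs.

\subsection{Future Work}

We do not obtain dichotomies for \textsc{Connected Feedback Vertex Set} or \textsc{Connected Vertex Cover}. Our reduction leaves a large complete bipartite graph outside the solution, so it says nothing about these problems on $(P_4+P_2)$-free graphs.

One could also require $G-S$ to be $r$-colourable for a fixed $r\geq 3$. The proof of Lemma~\ref{l-p5} works with any fixed number of colour classes. Our matching step for $sP_3$-free graphs needs $r\leq 2$.

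\section{Proof of Theorem~\ref{t-alg}}\label{s-alg}

Throughout this section $s\geq 1$ is fixed, and $G=(V,E)$ has $n$ vertices and weight function $w$. For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We say that $X$ \emph{dominates} the subsets of $N[X]$. Two sets \emph{touch} if they intersect or are joined by an edge, and otherwise they are \emph{anticomplete}. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$. We call $X$ a \emph{cluster set} if $G[X]$ is $P_3$-free, that is, if its components are cliques.

To \emph{guess} an object with some property means to compute, in polynomial time, a list that contains such an object, and to continue separately with each entry. The property may refer to a fixed but unknown solution $S$. The list does not depend on $S$. A branch is abandoned if it violates a stated size bound or produces a set of the wrong type. At the end we discard all outputs that are not connected solutions and return a lightest remaining one. We make a bounded number of successive guesses, so it suffices to analyse the branch in which all of them are correct.

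We use the following known results.

\begin{lemma}\label{l-known}
\begin{enumerate}[(i)]
\item {\rm\cite{BT90}} Every connected $P_5$-free graph has a dominating set that is a clique or induces a $P_3$.
\item {\rm\cite{DM82}} A connected graph with a dominating set of size $d$ has a connected dominating set of size at most $3d-2$.
\item {\rm\cite{HSSW24,PPR22}} In a $(P_5+sP_1)$-free graph, a minimum-weight odd cycle transversal and a minimum-weight feedback vertex set can be found in polynomial time.
\item {\rm\cite{LM12,Lo17}, proved in full in~\cite{GLMN25}.} Given an $sP_3$-free graph, one can compute in polynomial time a family of cluster sets such that every independent set is contained in one of them.
\item {\rm\cite{TIAS77}} The maximal cliques of a graph can be listed with polynomial delay.
\item {\rm\cite{Ed65}} A maximum-weight matching can be found in polynomial time.
\end{enumerate}
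\end{lemma}

We begin with $(P_5+sP_1)$-free graphs. The first paragraph of the next proof follows~\cite[Lemma 7]{BHKP17}.

\begin{lemma}\label{l-p5}
Let $G$ be $(P_5+sP_1)$-free and let $S$ be a non-empty connected odd cycle transversal of $G$. We can guess a connected set $W$ with $W\subseteq S\subseteq N[W]$.
\end{lemma}

\begin{proof}
If $G[S]$ has a connected dominating set of size at most $3s+10$, we guess it. Assume that it has none. Then $G[S]$ is $P_5$-free. Indeed, an induced $P_5$ together with a maximal independent set of its non-neighbours in $S$ would dominate $S$ with at most $s+4$ vertices, contrary to Lemma~\ref{l-known}(ii). By Lemma~\ref{l-known}(i), some clique $K_0\subseteq S$ dominates $S$. We take $K_0$ minimal and note that $|K_0|\geq 2$.

Put $D_0=\emptyset$. For $i=0,\ldots,s$, suppose that $K_i\subseteq K_0$ is a minimal set dominating $S\setminus N[D_i]$. Choose $k_i\in K_i$. By minimality there is a vertex $p_i\in S\setminus N[D_i]$ outside $K_0$ whose only neighbour in $K_i$ is $k_i$. Put $D_{i+1}=D_i\cup\{k_i,p_i\}$, and let $K_{i+1}$ be a minimal subset of $K_i\setminus\{k_i\}$ that dominates $S\setminus N[D_{i+1}]$. The set $D_{i+1}$ is connected and has at most $2s+2$ vertices. Hence it does not dominate $S$, and $K_{i+1}\neq\emptyset$.

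We guess the vertices $k_i$ and $p_i$, and write
\[
D=D_{s+1},\qquad U=V\setminus N[D],\qquad C=N(k_0)\setminus N[\{p_0,\ldots,p_s\}].
\]
The unknown clique $K=K_{s+1}$ is contained in $C$. For each $k\in K$, fix a vertex $p(k)\in S\cap U$ whose only neighbour in $K$ is $k$. For $c\in C$, write $N_U(c)=N(c)\cap U$.

\medskip\noindent
\emph{Claim 1: If $c,c'\in C$ are non-adjacent, then one of $N_U(c)$ and $N_U(c')$ contains the other.}

\smallskip\noindent
The set $\{p_0,k_0\}\cup C\cup U$ is anticomplete to the independent set $\{p_1,\ldots,p_s\}$, so it induces a $P_5$-free graph. Suppose that $x\in N_U(c)\setminus N_U(c')$ and $x'\in N_U(c')\setminus N_U(c)$. If $x$ and $x'$ are adjacent, then $p_0k_0cxx'$ is an induced $P_5$. If not, then $xck_0c'x'$ is one. This proves Claim~1.

\medskip\noindent
Let $F_1,F_2$ be the colour classes of a $2$-colouring of $G-S$.

\medskip\noindent
\emph{Claim 2: For $j=1,2$ we can guess a set $C_j$ with $K\subseteq C_j\subseteq C\setminus F_j$.}

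\smallskip\noindent
If some $f\in F_j$ is adjacent to all of $K$, we guess $f$ and put $C_j=C\cap N(f)$. Assume that there is no such vertex. By Claim~1, the sets $N_U(f)$ with $f\in F_j\cap C$ form a chain. Let $F'$ consist of the vertices of $F_j\cap C$ that are adjacent to some $p(k)$, and let $F''=(F_j\cap C)\setminus F'$.

If $F'\neq\emptyset$, a member of $F'$ with the smallest neighbourhood in $U$ is adjacent to some $p(k')$. Then all of $F'$ is adjacent to $p(k')$.

If $F''\neq\emptyset$, take $f\in F''$ with the largest neighbourhood in $U$, and a non-neighbour $k''\in K$ of $f$. Since $p(k'')\in N_U(k'')\setminus N_U(f)$, Claim~1 gives $N_U(f)\subseteq N_U(k'')$. The same inclusion then holds for every member of $F''$.

If $F'$ or $F''$ is empty, choose $k'$ or $k''$, respectively, arbitrarily in $K$. We guess $k'$, $p(k')$ and $k''$, and put
\[
C_j=\{k',k''\}\cup\{c\in C: p(k')\notin N(c)\text{ and }N_U(c)\not\subseteq N_U(k'')\}.
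\]
This set avoids $F'\cup F''$. It contains every $k\in K\setminus\{k',k''\}$, because $k$ is not adjacent to $p(k')$ and $p(k)\in N_U(k)\setminus N_U(k'')$. This proves Claim~2.

\medskip\noindent
Put $W=D\cup(C_1\cap C_2)$. This set is connected, since $C\subseteq N(k_0)$. It avoids $F_1\cup F_2$, so it lies in $S$. It contains $D\cup K$, so it dominates $S$. \qed
\end{proof}

We turn to $sP_3$-free graphs. A connected set that is not a clique contains an induced $P_3$, which gives the following observation.

\begin{observation}\label{o-few}
In an $sP_3$-free graph, a family of pairwise anticomplete connected sets has fewer than $s$ members that are not cliques.
\end{observation}

The next lemma extends Lemma~\ref{l-known}(iv) from vertices to cliques.

\begin{lemma}\label{l-blob}
Let $G$ be $sP_3$-free, and let $\mathcal K$ be a given family of polynomially many non-empty cliques. Let $\mathcal K'$ be an unknown subfamily whose members are pairwise anticomplete. We can guess a cluster set $Z$ with $\bigcup\mathcal K'\subseteq Z\subseteq\bigcup\mathcal K$.
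\end{lemma}

\begin{proof}
Let $G^*$ be the graph on $\mathcal K$ in which two cliques are adjacent if they touch. The union of three cliques forming an induced $P_3$ in $G^*$ is connected and is not a clique. By Observation~\ref{o-few}, $G^*$ is therefore $sP_3$-free. As $\mathcal K'$ is independent in $G^*$, we can guess a cluster set $\mathcal Z$ of $G^*$ that contains $\mathcal K'$.

For each component of $\mathcal Z$, form the union of its members. These unions are connected and pairwise anticomplete in $G$, so fewer than $s$ of them are not cliques. Each component of $\mathcal Z$ contains at most one member of $\mathcal K'$. For each union that is not a clique, we guess this member and replace the union by it, or delete the union if there is no such member. The resulting cliques together form $Z$. \qed
\end{proof}

The following lemma is the private neighbour argument of~\cite[Lemma 8]{BHKP17}, in the form that we need.

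\begin{lemma}\label{l-private}
Let $G$ be $sP_3$-free, let $X$ be a cluster set, and let $Y\subseteq N(X)$ be independent. There is a union $X'$ of fewer than $s$ components of $X$ with the following property. Each $y\in Y\setminus N(X')$ has a neighbour $c_y\in X$ such that the edges $yc_y$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
Let $\mathcal Q_1$ be a minimal family of components of $X$ whose union dominates $Y$. For each $Q\in\mathcal Q_1$ there is a vertex $y_Q\in Y$ that has a neighbour in $Q$ and in no other member of $\mathcal Q_1$. Let $Y'$ be obtained from $Y$ by deleting these vertices. Let $\mathcal Q_2\subseteq\mathcal Q_1$ be a minimal family whose union dominates $Y'$. For each $Q\in\mathcal Q_2$ there is a vertex $y'_Q\in Y'$ that has a neighbour in $Q$ and in no other member of $\mathcal Q_2$.

The sets $Q\cup\{y_Q,y'_Q\}$ with $Q\in\mathcal Q_2$ are connected and pairwise anticomplete, and none of them is a clique. Hence $|\mathcal Q_2|<s$. Put $X'=\bigcup\mathcal Q_2$. Every $y\in Y\setminus N(X')$ equals $y_Q$ for some $Q\in\mathcal Q_1$, and we choose $c_y$ in this $Q$. \qed
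\end{proof}

An algorithm must also recognize which clique a vertex $c_y$ is meant to connect. We achieve this by a second use of private neighbours.

\begin{lemma}\label{l-stray}
Let $G$ be $sP_3$-free and let $U$ be a cluster set. Let $y_1c_1,\ldots,y_pc_p$ be pairwise anticomplete edges with $y_i\in U$ and $c_i\notin U$. Let $\Gamma_i$ be the component of $U$ containing $y_i$. Call $x\in U$ \emph{stray} if it is adjacent to some $c_i$ with $x\notin\Gamma_i$. There is a set $C'\subseteq\{c_1,\ldots,c_p\}$ with $|C'|<9s$ such that every component of $U$ has at least three vertices in $N(C')$, or has all its stray vertices in $N(C')$.
\end{lemma}

\begin{proof}
From each component of $U$ select three stray vertices, or all its stray vertices if there are fewer than three. Split the selected vertices into three sets, each having at most one vertex in every component. It suffices to dominate each such set $X$ by fewer than $3s$ of the vertices $c_i$.

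Say that $i$ \emph{covers} $x\in X$ if $x$ is adjacent to $c_i$ and $x\notin\Gamma_i$. Let $J$ be a minimal set of indices that covers $X$. For each $i\in J$, choose $x_i\in X$ covered by no other index in $J$. Let $\Gamma'_i$ be the component containing $x_i$. The components $\Gamma_i$ are distinct, the components $\Gamma'_i$ are distinct, and $\Gamma_i\neq\Gamma'_i$. So each pair $\{\Gamma_i,\Gamma'_i\}$ intersects at most two of the other pairs.

If $|J|\geq 3s$, then $s$ of these pairs are pairwise disjoint. The corresponding paths $y_ic_ix_i$ are induced. For two of them, with indices $i$ and $h$, the only possible edges between them are $x_ic_h$ and $x_hc_i$. Since $x_i\notin\Gamma_h$ and $h$ does not cover $x_i$, the first edge is absent. By symmetry, so is the second. This gives an induced $sP_3$, a contradiction. \qed
\end{proof}

We can now replace connectivity by local conditions. Suppose that $R$ and $T$ are disjoint and that $T$ is a cluster set. For a component $\Lambda$ of $T$, define
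\[
A(\Lambda)=\{c\in R:\emptyset\neq N(c)\cap T\subseteq\Lambda\}
\qquad\text{and}\qquad B(\Lambda)=\Lambda\cup A(\Lambda).
\]
We call $B(\Lambda)$ a \emph{gadget}. Distinct gadgets are disjoint, and an edge between two of them has both ends in $R$. A set $S'$ \emph{serves} $\Lambda$ if $S'\cap\Lambda=\emptyset$ or there is an edge between $S'\cap\Lambda$ and $S'\cap A(\Lambda)$.

\begin{lemma}\label{l-local}
Let $G$ be $sP_3$-free and let $S$ be a non-empty connected odd cycle transversal of $G$. We can guess sets $W\subseteq R$ and a cluster set $T$ disjoint from $R$ such that
\begin{enumerate}[(i)]
\item $W\subseteq S\subseteq R\cup T$;
\item $S'\cap R$ is connected for every odd cycle transversal $S'\supseteq W$;
\item $S$ serves every component of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We will repeatedly use that a clique has at most two vertices outside an odd cycle transversal.

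Take a maximal family of pairwise anticomplete induced copies of $P_3$ in $G[S]$. It has fewer than $s$ members. Join them by shortest paths in $G[S]$, each of which has at most $4s-2$ vertices. If the family is empty, take any vertex of $S$ instead. We obtain a non-empty connected set $D\subseteq S$ with $|D|\leq 4s^2$ such that $S\setminus N[D]$ is a cluster set. We guess $D$ and put $C=N(D)$. We call the components of $S\setminus N[D]$ \emph{terminals}.

\medskip\noindent
\emph{Claim 1: We can guess a cluster set $U$ with $S\setminus N[D]\subseteq U\subseteq V\setminus N[D]$.}

\smallskip\noindent
Let $M$ be a maximal clique of $G-N[D]$. Then $|M\setminus S|\leq 2$. Moreover, $M\cap S$ is empty or consists of those vertices of one terminal that are adjacent to all of $M\setminus S$. Hence there are at most $(n+1)^3$ such cliques, and we list them by Lemma~\ref{l-known}(v). Let $\mathcal K$ consist of the non-empty sets obtained from these cliques by deleting at most two vertices. If $M$ contains a terminal $K$, then $M\cap S=K$. So every terminal belongs to $\mathcal K$, and Lemma~\ref{l-blob} proves Claim~1.

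\medskip\noindent
Each component of $U$ meets $S$ in a single terminal or not at all. Since $S$ is connected, each terminal $K$ has a vertex $y_K$ with a neighbour in $S\cap C$. The vertices $y_K$ form an independent set.

By Lemma~\ref{l-known}(iv), we can guess cluster sets $Z_1$ and $Z_2$ whose union contains $V\setminus S$. For $j=1,2$, let $X_j=S\cap C\cap Z_j$, and let $Y_j$ be the set of vertices $y_K$ with a neighbour in $X_j$. Apply Lemma~\ref{l-private} to $X_j$ and $Y_j$. We obtain a set $X'_j$ and pairwise anticomplete edges $yc_y$ for $y\in Y_j\setminus N(X'_j)$. Apply Lemma~\ref{l-stray} to $U$ and these edges, obtaining a set $C'_j\subseteq X_j$.

Each component of $X_j$ arises from a component of the known set $C\cap Z_j$ by deleting at most two vertices. So we can guess $X'_j$. We can also guess $C'_j$, as it has bounded size. Put
\[
W=D\cup\bigl(C\setminus(Z_1\cup Z_2)\bigr)\cup X'_1\cup X'_2\cup C'_1\cup C'_2 .
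\]
Then $D\subseteq W\subseteq S\cap N[D]$, so $W$ is connected and disjoint from $U$. Let $R$ be the union of $N[W]$ and all components of $U$ with at least three vertices in $N(W)$. Let $T=U\setminus R$. Property (i) follows from Claim~1.

To prove (ii), note that $S'\cap N[W]$ is connected. If a component $\Gamma$ of $U$ has at least three vertices in $N(W)$, then one of them lies in $S'$. Hence the clique $S'\cap\Gamma$ meets $S'\cap N[W]$.

To prove (iii), let $\Lambda$ be a component of $T$ that meets $S$. Then $\Lambda=\Gamma\setminus N(W)$ for a component $\Gamma$ of $U$. Let $y=y_K$, where $K=S\cap\Gamma$.

If $y\in N(W)$, then $y\in S\cap R$ and $N(y)\cap T=\Lambda$. So $y\in A(\Lambda)$, and $S$ serves $\Lambda$.

Otherwise $y\in\Lambda$. As $y$ has no neighbour in $W$, we have $y\in Y_j\setminus N(X'_j)$ for some $j$. Consider its neighbour $c_y\in X_j\subseteq S\cap R$. Every neighbour of $c_y$ in $U\setminus\Gamma$ is stray, and so belongs to $R$ by the choice of $C'_j$. Thus $c_y\in A(\Lambda)$, and again $S$ serves $\Lambda$. \qed
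\end{proof}

The next lemma limits the ways in which gadgets can interact through the complement of the solution. We count the empty set as a clique.

\begin{lemma}\label{l-ports}
Let $G,S,R,T$ be as in Lemma~\ref{l-local}. Let $Z$ be a given cluster set, and let $F\subseteq Z\setminus S$ be unknown. We can guess a set $Z'$ with $F\subseteq Z'\subseteq Z$ such that all but at most $7s$ gadgets meet $Z'$ in a clique.
\end{lemma}

\begin{proof}
Compute a maximal family $\mathcal P$ of pairwise anticomplete induced copies of $P_3$, each contained in a set of the form $\Lambda\cup(A(\Lambda)\cap Z)$. Then $|\mathcal P|<s$. Mark the at most $3s$ components of $Z$ that meet a member of $\mathcal P$. For each marked component, guess its at most two vertices in $F$ and delete its other vertices from $Z$. Let $Z'$ be the resulting set.

Suppose that $B(\Lambda)\cap Z'$ is not a clique. The connected set $\Lambda\cup(A(\Lambda)\cap Z')$ then contains an induced $P_3$, and this path touches some $P\in\mathcal P$. If $P$ lies in another gadget $B(\Lambda')$, then some vertex of $A(\Lambda)\cap Z'$ is adjacent to a vertex of $P$ in $A(\Lambda')\cap Z$. Both lie in the same marked component. So $B(\Lambda)$ contains a member of $\mathcal P$ or one of the at most $6s$ vertices kept from the marked components. As the gadgets are disjoint, the lemma follows. \qed
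\end{proof}

For feedback vertex sets we need one more fact. Similar statements appear in~\cite{BHKP17,PPR22}.

\begin{lemma}\label{l-forest}
Every $sP_3$-free forest has a set $Y$ of fewer than $6s$ vertices such that each component of the forest minus $Y$ has at most two vertices and sends at most one edge to $Y$.
\end{lemma}

\begin{proof}
Root each tree. As long as possible, choose a deepest vertex whose subtree has at least three vertices, put this vertex in a set $Y_0$, and remove its subtree. In the original forest, deleting $Y_0$ leaves components with at most two vertices. The removed subtrees are disjoint and each contains an induced $P_3$. Contracting them gives a forest, so at least half of them are pairwise anticomplete. Hence $|Y_0|\leq 2s-2$.

By acyclicity, at most $|Y_0|$ of the components left by deleting $Y_0$ send two or more edges to $Y_0$. We obtain $Y$ by adding their vertices to $Y_0$. \qed
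\end{proof}

We now combine these lemmas.

\medskip\noindent
{\bf Theorem~\ref{t-alg} (restated).}
{\it For every fixed $s\geq 1$, the weighted versions of \textsc{Connected Odd Cycle Transversal} and \textsc{Connected Feedback Vertex Set} can be solved in polynomial time on $(P_5+sP_1)$-free graphs and on $sP_3$-free graphs.}

\begin{proof}
We first test whether the empty set is a solution. Assume that it is not, and that an optimal connected solution $S$ exists. In both problems $S$ is an odd cycle transversal, so the lemmas above apply. It suffices to find a connected solution of weight at most $w(S)$. Put $\Omega=w(V)+1$.

\medskip\noindent
\emph{Case 1. $G$ is $(P_5+sP_1)$-free.}\\
Guess $W$ by Lemma~\ref{l-p5}, and give weight $\Omega$ to every vertex outside $N[W]$. By Lemma~\ref{l-known}(iii), find a minimum-weight odd cycle transversal or feedback vertex set $S'$ of $G-W$, as appropriate. The set $S\setminus W$ is a candidate, and its weight is unchanged and less than $\Omega$. Hence $S'\subseteq N(W)$. So $W\cup S'$ is a connected solution of weight at most $w(S)$.

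\medskip\noindent
\emph{Case 2. $G$ is $sP_3$-free and we seek an odd cycle transversal.}\\
Guess $W,R,T$ by Lemma~\ref{l-local}. Let $F_1,F_2$ be the colour classes of a $2$-colouring of $G-S$. By Lemmas~\ref{l-known}(iv) and~\ref{l-ports}, we can guess cluster sets $Z_1\supseteq F_1$ and $Z_2\supseteq F_2$ such that all but at most $14s$ gadgets meet each of $Z_1$ and $Z_2$ in a clique. Call the remaining gadgets \emph{exceptional}. For each exceptional gadget $B(\Lambda)$, we either guess that $S\cap\Lambda=\emptyset$, or guess an edge between $S\cap\Lambda$ and $S\cap A(\Lambda)$.

Call a set $S'$ \emph{admissible} if
\begin{itemize}
\item $W\subseteq S'\subseteq R\cup T$;
\item for each exceptional gadget $B(\Lambda)$, the set $S'$ avoids $\Lambda$ or contains both ends of the guessed edge, according to our guess;
\item $S'$ serves $\Lambda$ for every other gadget $B(\Lambda)$.
\end{itemize}
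The set $S$ is admissible. Every admissible odd cycle transversal $S'$ is connected. Indeed, $S'\cap R$ is connected by Lemma~\ref{l-local}(ii), and every non-empty set $S'\cap\Lambda$ is a clique with a neighbour in $S'\cap R$.

Partition $V$ into \emph{cells}: each non-exceptional gadget is a cell, and each other vertex forms a cell by itself. Admissibility is a conjunction of conditions, one for each cell $B$, where the condition for $B$ depends only on $S'\cap B$ and is easy to test. Each cell meets at most one component of $Z_1$ and at most one component of $Z_2$.

A \emph{state} of a cell $B$ is a pair $(I_1,I_2)$ of disjoint sets, with $I_j\subseteq B\cap Z_j$ and $|I_j|\leq 1$, such that $B\setminus(I_1\cup I_2)$ satisfies the condition for $B$. Call $B$ \emph{mandatory} if $(\emptyset,\emptyset)$ is not one of its states.

We build a multigraph. It has one vertex for each component of $Z_1$, a separate vertex for each component of $Z_2$, and a vertex $u_B$ for each cell $B$. Let $Q_j$ denote the component of $Z_j$ that meets $B$, if there is one. Each state $(I_1,I_2)\neq(\emptyset,\emptyset)$ of $B$ gives an edge. This edge is $Q_1Q_2$ if both sets are non-empty, and $Q_ju_B$ if only $I_j$ is non-empty. Its weight is $w(I_1\cup I_2)$, increased by $\Omega$ if $B$ is mandatory.

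All edges of $B$ lie within $\{Q_1,Q_2,u_B\}$, so a matching contains at most one of them. A subset of $Z_j$ is independent exactly when it has at most one vertex in each component of $Z_j$. Therefore the matchings with an edge from every mandatory cell correspond to the pairs of disjoint independent sets $F'_1\subseteq Z_1$ and $F'_2\subseteq Z_2$ for which $V\setminus(F'_1\cup F'_2)$ is admissible.

The pair $(F_1,F_2)$ gives such a matching. By the choice of $\Omega$, a maximum-weight matching also has an edge from every mandatory cell, and subject to this it maximizes $w(F'_1\cup F'_2)$. We find one by Lemma~\ref{l-known}(vi). Then $V\setminus(F'_1\cup F'_2)$ is a connected odd cycle transversal of weight at most $w(S)$.

\medskip\noindent
\emph{Case 3. $G$ is $sP_3$-free and we seek a feedback vertex set.}\\
Guess $W,R,T$ by Lemma~\ref{l-local}, and guess the set $Y$ given by Lemma~\ref{l-forest} for the forest $G-S$. Call a clique of $G-Y$ \emph{light} if it has at most two vertices and sends at most one edge to $Y$. The components of $V\setminus(S\cup Y)$ are light and pairwise anticomplete. By Lemmas~\ref{l-blob} and~\ref{l-ports}, we can guess a cluster set $Z\subseteq V\setminus Y$ that contains them all, such that all but at most $7s$ gadgets meet $Z$ in a clique. Treat the other gadgets as exceptional, and define admissible sets and cells as in Case~2.

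If we choose a light, possibly empty, subset of each component of $Z$, then these subsets together with $Y$ induce a forest. Let $S'$ be the complement of this forest. Each cell meets at most one component of $Z$, so its condition depends only on the choice made in that component. A cell $B$ that misses $Z$ satisfies its condition, since $S'\cap B=B\setminus Y=S\cap B$.

For each component $Q$ of $Z$, we examine the $O(n^2)$ light subsets. We choose a heaviest one that satisfies the conditions of all cells meeting $Q$. The subset $Q\setminus S$ is a valid choice. Hence $S'$ is an admissible feedback vertex set of weight at most $w(S)$, and it is connected as in Case~2. \qed
\end{proof}

\section{Proof of Corollary~\ref{c-cvc}}\label{s-cvc}

The corollary follows by adding a single vertex to the input graph.

\medskip\noindent
{\bf Corollary~\ref{c-cvc} (restated).}
{\it For every fixed $s\geq 1$, the weighted version of \textsc{Connected Vertex Cover} can be solved in polynomial time on $sP_3$-free graphs.}

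\begin{proof}
We may assume that $s\geq 2$. Obtain $G'$ from $G$ by adding a vertex $u$ of weight $w(V)+1$ that is adjacent to all of $V$. Since $sP_3$ is disconnected, $G'$ is $sP_3$-free. A set $S\subseteq V$ is an odd cycle transversal of $G'$ if and only if it is a vertex cover of $G$. Apply Theorem~\ref{t-alg} to $G'$. If the optimal solution avoids $u$, it is an optimal connected vertex cover of $G$. If it contains $u$, then $G$ has no connected vertex cover. \qed
\end{proof}

\section{Proof of Theorem~\ref{t-dich}}\label{s-dich}

It remains to prove one hardness result. Here the problem is to decide, given a graph $G$ and an integer $k$, whether $G$ has a connected odd cycle transversal of size at most $k$.

\begin{lemma}\label{l-hard}
\textsc{Connected Odd Cycle Transversal} is NP-complete on $(P_4+P_2)$-free graphs.
\end{lemma}

\begin{proof}
The problem is clearly in NP. We reduce from \textsc{3-Sat}. Let $\varphi$ have variables $x_1,\ldots,x_p$ and $m\geq 1$ clauses, and put $k=pm+m+1$. The graph $G$ has the following vertices:
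\begin{itemize}
\item a vertex $r$, and a set $T=\{t_1,\ldots,t_m\}$ with one vertex for each clause;
\item for $i=1,\ldots,p$, sets $A_i=\{a_{i,1},\ldots,a_{i,m}\}$ and $B_i=\{b_{i,1},\ldots,b_{i,m}\}$;
\item sets $A_0,B_0,Y_1,\ldots,Y_p$, each of size $k+1$.
\end{itemize}
Let $A=A_0\cup\cdots\cup A_p$, $B=B_0\cup\cdots\cup B_p$ and $Y=Y_1\cup\cdots\cup Y_p$. We add all edges between $A$ and $B$, between $r$ and $A\cup B$, between $T$ and $A_0\cup B_0\cup Y$, and between $Y_i$ and $A_i\cup B_i$ for $i=1,\ldots,p$. Finally, we join $t_j$ to $a_{i,j}$ if clause $j$ contains $x_i$, and to $b_{i,j}$ if it contains $\neg x_i$.

\medskip\noindent
\emph{Claim 1: $G$ is $(P_4+P_2)$-free.}

\smallskip\noindent
We show that, for every edge $e$, the set $X_e$ of vertices anticomplete to $e$ induces a $P_4$-free graph. Up to exchanging $A$ and $B$, there are four kinds of edges.
\begin{itemize}
\item If $e$ lies within $A\cup B\cup\{r\}$, then $X_e\subseteq T\cup Y$. This set induces a complete bipartite graph.
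\item If $e$ joins $T$ and $Y$, then $X_e\subseteq A\cup B\cup\{r\}$. This set induces a complete tripartite graph.
\item If $e$ joins $A$ and $Y$, then $X_e\subseteq A\cup Y$. This set induces a disjoint union of complete bipartite graphs and isolated vertices.
\item If $e$ joins $A$ and $T$, then $X_e\subseteq(A\setminus A_0)\cup T$. This set induces a disjoint union of stars and isolated vertices.
\end{itemize}
All four graphs are $P_4$-free, which proves Claim~1.

\medskip\noindent
For a truth assignment $\tau$, let $S_\tau$ consist of $r$, the set $T$, the sets $A_i$ for which $x_i$ is true, and the sets $B_i$ for which $x_i$ is false. Then $|S_\tau|=k$.

\medskip\noindent
\emph{Claim 2: The odd cycle transversals of size at most $k$ are exactly the sets $S_\tau$.}

\smallskip\noindent
In $G-S_\tau$, give colour~$1$ to the vertices of $A$ and colour~$2$ to the vertices of $B$. Give $Y_i$ colour~$1$ if $x_i$ is true, and colour~$2$ otherwise. This colouring is proper.

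Conversely, let $S$ be an odd cycle transversal with $|S|\leq k$. There are vertices $a\in A_0$, $b\in B_0$ and $y_i\in Y_i$ outside $S$. Every vertex of $T\cup\{r\}$ forms a triangle with $a$ and $b$, so it lies in $S$. The vertex $y_i$ forms a triangle with any vertex of $A_i$ and any vertex of $B_i$. So $S$ contains $A_i$ or $B_i$ for each $i\geq 1$. Hence $S\supseteq S_\tau$ for some $\tau$, and equality holds because $|S_\tau|=k$. This proves Claim~2.

\medskip\noindent
In $G[S_\tau]$, the vertex $r$ is adjacent to all vertices outside $T\cup\{r\}$. The vertex $t_j$ has such a neighbour if $\tau$ satisfies clause $j$, and is isolated otherwise. Thus $S_\tau$ is connected if and only if $\tau$ satisfies $\varphi$. Together with Claim~2, this completes the reduction. \qed
\end{proof}

We can now finish the classification.

\medskip\noindent
{\bf Theorem~\ref{t-dich} (restated).}
{\it Let $H$ be a graph. \textsc{Connected Odd Cycle Transversal} on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_5+sP_1$ or $sP_3$ for some $s\geq 1$, and NP-complete otherwise.}

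\begin{proof}
The polynomial cases follow from Theorem~\ref{t-alg}. Let $H$ be any other graph. If $H$ is not a linear forest, the problem is NP-complete by~\cite{CHJMP18}. If $H$ contains an induced $P_6$, it is NP-complete by~\cite{DFJPPR20}.

So let $H$ be a linear forest whose components have at most five vertices. As $H$ is not an induced subgraph of any $sP_3$, some component has at least four vertices. As $H$ is not an induced subgraph of any $P_5+sP_1$, another component has an edge. Hence $H$ contains an induced $P_4+P_2$, and Lemma~\ref{l-hard} applies. \qed
\end{proof}

\end{document}
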